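# Moments of the Number of Stationary Points of Random Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential growth rate, as $N\to\infty$, of every integer moment of the number of stationary points of an elastic manifold with $N$ transverse components in a Gaussian random medium. The answer is a finite-dimensional variational formula of replica-symmetric form. Replica symmetry is proved rather than assumed: it follows from Ramsey's theorem and a bound on the number of stationary points in a small ball. For a single particle in a parabolic well of curvature $\mu$ the formula reduces to a maximum over one variable, and its first-moment case is Fyodorov's complexity. The mean stops growing exponentially at $\mu_c$, but for $k\ge2$ the $k$-th moment does so only at a larger value $\mu_k$. These thresholds increase strictly with $k$ and grow like $\sqrt k$. At each of them the exponent vanishes linearly, not quadratically.

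---

The number $\mathcal N$ of stationary points is a basic measure of the ruggedness of a random landscape, used in the study of glasses, pinned elastic media and high-dimensional optimisation. For Gaussian landscapes the Kac–Rice formula turns its mean into the mean modulus of a random determinant. Fyodorov [1] evaluated this for a particle in an $N$-dimensional random potential confined by a parabola of curvature $\mu$. In units where $\mu_c=1$, he found that $N^{-1}\ln\mathbb E\mathcal N$ tends to

$$
\Sigma(\mu)=\tfrac12(\mu^2-1)-\ln\mu\quad(\mu\le1),\qquad \Sigma(\mu)=0\quad(\mu\ge1).\tag{1}
$$

The count was later refined by index and energy [2]. It was extended to elastic manifolds by Fyodorov and Le Doussal [3], whose formulas were proved by Ben Arous, Bourgade and McKenna [4].

A mean says little about a quantity that fluctuates on the exponential scale, but higher moments are harder to compute. The Hessians at different points are correlated, the Kac–Rice integrand degenerates when points merge, and one must maximise over all mutual positions of the points. Rigorous large-$N$ results have mainly concerned the second moment in spherical spin glasses [5]. Even the finiteness of all moments in fixed dimension is recent [6].

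The replicated Kac–Rice method [7] treats all moments, at the price of an ansatz for the mutual positions. The work closest to ours is that of Lacroix-A-Chez-Toine, Le Doussal and Ros [8], on the single particle and its non-gradient extension. They write the factorial moments as integrals over overlap matrices, adopt the replica-symmetric ansatz, and continue to zero replicas to predict the typical complexity. That replica symmetry is exact for integer moments is classical for the Sherrington–Kirkpatrick partition function [9], but those arguments concern Boltzmann weights.

In this paper we prove the existence of

$$
\Lambda_k=\lim_{N\to\infty}N^{-1}\ln\mathbb E\,\mathcal N^k
$$

for every integer $k\ge1$, and compute it with no ansatz. We first treat the elastic manifold and then solve the single-particle case explicitly.

Consider a fixed lattice of $L$ sites, vectors $X_i\in\mathbb R^N$, and the energy

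$$
\mathcal H=\frac12\sum_{i,l}K_{il}\,X_i\cdot X_l+\sum_iV_i(X_i).\tag{2}
$$

Here $K$ is any symmetric positive definite $L\times L$ matrix. The manifold of [1] has $K=\mu+t\Delta$, with $\Delta\ge0$ the lattice Laplacian. The $V_i$ are independent centred Gaussian fields with

$$
\mathbb E\,V_i(X)V_i(X')=Nf\Big(\frac{|X-X'|^2}{2N}\Big),\qquad f(r)=\int_0^\infty e^{-sr}\,\nu(ds).\tag{3}
$$

Every isotropic covariance admissible in all dimensions has this form [10]. We assume that the finite measure $\nu$ has an exponential moment, which covers $f=e^{-r}$ and $f\propto(1+r)^{-\gamma}$. We choose units in which $f''(0)=1$. The functions

$$
b(r)=\frac{f'(r)-f'(0)}r,\qquad c(r)=f''(r)\tag{4}
$$

decrease strictly from $1$ to $0$, and $c<b$ for $r>0$.

Let $G_1,\dots,G_L$ be independent GOE matrices of size $N$, with density proportional to $e^{-N\operatorname{Tr}G^2/4}$. For $\lambda\in\mathbb R^L$ put

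$$
M_\lambda=(K+\operatorname{diag}\lambda)\otimes I_N+\bigoplus_iG_i,\qquad \Phi(\lambda)=\int\ln|s|\,\varrho_\lambda(ds).\tag{5}
$$

Here $\varrho_\lambda$ is the limit of the mean eigenvalue counting measure of $M_\lambda$ divided by $N$. This limit exists, and its Stieltjes transform is $\sum_ig_i(z)$, where $g_i=[(K+\operatorname{diag}(\lambda-g)-z)^{-1}]_{ii}$ and $\operatorname{Im}g_i>0$ for $\operatorname{Im}z>0$ (see [4]).

For $\eta>0$ and a symmetric positive definite $L\times L$ matrix $Q$, write

$$
r_i=Q_{ii},\quad c_i=c(r_i),\quad B_i=b(r_i)+\frac\eta{r_i},\quad \kappa_i=\frac{(KQ)_{ii}}{r_i},\quad h_i=\frac{(KQK)_{ii}}{r_i}\ge\kappa_i^2 .
$$

Throughout, $j=k-1$. Our main result is the following.

*For every integer $k\ge1$ the limit $\Lambda_k$ exists, is finite, and equals*

$$
\Lambda_k=\sup_{\eta>0,\ Q>0,\ u,\lambda\in\mathbb R^L}\mathcal R,\tag{6}
$$

*where*

$$
\mathcal R=-\ln\det K+k\Phi(\lambda)-\sum_i\Big[\frac{u_i^2}{2c_i}+\frac{k(\lambda_i-u_i)^2}{2(1-c_i)}\Big]+jS,\tag{7}
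$$

$$
S=\frac12\ln\det Q+\frac12\sum_i\Big[\ln\frac e{r_iB_i}-\frac{h_i-\kappa_i^2}{B_i}-\frac{(\kappa_i+u_i)^2}{B_i+c_i}\Big].\tag{8}
$$

For $k=1$, maximising over $u$ gives the first-moment formula of [3,4],

$$
\Lambda_1=-\ln\det K+\sup_\lambda\big[\Phi(\lambda)-|\lambda|^2/2\big].
$$

We write the proof for $k\ge2$. For $k=1$ the same argument applies, with the relative coordinates introduced below absent. The letter $C$ denotes constants independent of $N$, which may change from line to line.

We begin by checking that the supremum is finite. Hadamard's inequality for $KQK$ gives $\ln\det Q\le\sum_i\ln(r_ih_i)-2\ln\det K$. Since $c_i\le B_i$,

$$
\frac{u_i^2}{4c_i}+\frac{j(\kappa_i+u_i)^2}{2(B_i+c_i)}+\frac{j(h_i-\kappa_i^2)}{2B_i}\ge\frac{h_i}{8B_i},\qquad \frac{u_i^2}{4c_i}+\frac{k(\lambda_i-u_i)^2}{2(1-c_i)}\ge\frac{\lambda_i^2}4 .
$$

The function $\frac j2\ln(ex)-x/8$ is bounded above. Hence, uniformly in $\eta$, $Q$ and $u$,

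$$
\mathcal R\le C_{k,L}+k\big[\Phi(\lambda)-\ln\det K\big]-|\lambda|^2/4 .\tag{9}
$$

The main input from random matrix theory is the Wegner estimate of Peled, Schenker, Shamis and Sodin [11, Theorem 2]. For every deterministic real symmetric $M_0$ and every interval $I$,

$$
\mathbb E\,\#\Big\{\text{eigenvalues of }M_0+\bigoplus_iG_i\text{ in }I\Big\}\le CNL\,|I|,\tag{10}
$$

with an absolute constant $C$. Define

$$
\Phi_N(\lambda)=N^{-1}\mathbb E\ln|\det M_\lambda|,\qquad \ell_\varepsilon(M)=N^{-1}\operatorname{Tr}\ln\max(|M|,\varepsilon).
$$

The function $\ell_\varepsilon$ is $C/(\varepsilon\sqrt N)$-Lipschitz in the Hilbert–Schmidt norm. By (10), $0\le\mathbb E\,\ell_\varepsilon(M_\lambda)-\Phi_N(\lambda)\le C\varepsilon$. It follows that

$$
|\Phi_N(\lambda)-\Phi_N(\lambda')|\le C|\lambda-\lambda'|^{1/2},\qquad\Phi_N(\lambda)\le C\ln(2+|\lambda|),\tag{11}
$$

and that $\Phi_N\to\Phi$ locally uniformly.

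Now rescale by setting $x_i=X_i/\sqrt N$ and $v_i(x_i)=V_i(X_i)/N$. The stationary points are the zeros in $\mathbb R^{NL}$ of

$$
F(x)=Kx+\nabla v(x).
$$

Let $M(x)=DF(x)$ be the Hessian, let $\sigma(x)$ be the smallest modulus of its eigenvalues, and let $\tau_i(x)=N^{-1}\operatorname{Tr}\nabla^2v_i(x_i)$. As in [1], each $\nabla^2v_i(0)$ is a GOE matrix plus an independent Gaussian multiple of the identity. So, given $\tau(0)=\lambda$, the matrix $M(0)$ is distributed as $M_\lambda$ with the traces of the $G_i$ removed.

For any nonnegative measurable functional $\chi$ of the field,

$$
\mathbb E\sum_{x:\,F(x)=0}\chi\big(v(x+\cdot)\big)=(\det K)^{-N}\,\mathbb E\big[|\det M(0)|\,\chi(v)\big].\tag{12}
$$

To see this, note that replacing the equation $F=0$ by $F=w$ amounts to translating the field by $K^{-1}w$. This does not change the left side. Average over $w$ with any probability density, and apply the area formula and stationarity. In particular, (12) shows that almost surely the zeros are finite in number and nondegenerate.

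The field $v_i$ has spectral measure $N^{-1}\int\mathrm{Normal}(0,sI_N)\,\nu(ds)$. By the assumption on $\nu$, it extends holomorphically to $|\operatorname{Im}z|<3\rho_0$ for some $\rho_0\in(0,1]$ independent of $N$. Put

$$
A(x)=C_0\Big(1+\max_i\sup_{z\in\mathbb C^N,\ |z-x_i|\le2\rho_0}|\nabla v_i(z)|\Big).
$$

For $|z|\le2\rho_0$ and unit vectors $\xi\in\mathbb C^N$, the process $\operatorname{Re}\,\xi\cdot\nabla v_i(z)$ has variance at most $C/N$. Its increments have standard deviation at most $CN^{-1/2}(|z-z'|+|\xi-\xi'|)$. The Sudakov–Fernique and Borell inequalities therefore give

$$
\mathbb P\big(A(0)>C+s\big)\le e^{-Ns^2/C}.\tag{13}
$$

For $C_0$ large, Cauchy's estimates show that $\|M(x)\|\le A(x)$, so $\mathbb E|\det M(0)|^2\le e^{CN}$. If $x$ is a zero, they also show that $F$, $DF$ and $D^2F$ are bounded by $A(x)$ on the complex ball of radius $\rho_0$ about $x$. In that case $|x|\le CA(x)$ as well.

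The first real difficulty is that stationary points may cluster at very small scales. We control this by polynomial approximation, in the spirit of Yomdin [12], after eliminating the stiff directions.

**(A)** *Let $x$ be a zero with $A(x)\le A$, and let $0<\varepsilon,\sigma\le1$. Suppose that $M(x)$ has $d$ eigenvalues in $[-\varepsilon,\varepsilon]$, and put $\rho=\rho_0\varepsilon/(4A)$. Then at most $\big(C\ln\frac A{\sigma\rho}\big)^d$ zeros $x'$ satisfy both $|x'-x|\le\rho/4$ and $\sigma(x')\ge\sigma$.*

To prove this, split a complex displacement as $w'+w''$, with $w'$ in the span of the $d$ soft eigenvectors and $w''$ in the span of the others. The remainder $F(x+w)-M(x)w$ has norm at most $A|w|^2/2$, and its derivative has norm at most $A|w|$. So for $|w'|\le\rho$, the contraction principle gives a unique solution $w''(w')$ of the stiff components of $F=0$ in the ball $|w''|\le\rho$. This solution is holomorphic in $w'$.

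Substituting it in the soft components gives a holomorphic map $g$ from the ball $|w'|\le\rho$ of $\mathbb C^d$ to $\mathbb C^d$, with $|g|\le A$. The zeros being counted give distinct zeros $w_*$ of $g$ with $|w_*|\le\rho/4$. At each of them,

$$
|Dg(w_*)\xi|=|M(x')(\xi+Dw''\,\xi)|\ge\sigma|\xi| .
$$

Cauchy's estimates then give

$$
|g(w_*+\xi)|\ge\sigma|\xi|-8A|\xi|^2/\rho^2\ge\sigma|\xi|/2\qquad\text{for }|\xi|\le\rho_1:=\sigma\rho^2/(16A).
$$

The balls of radius $\rho_1/2$ about the points $w_*$ are therefore disjoint, and $|g|\ge\sigma\rho_1/4$ on their boundaries.

On $|w'|\le\rho/2$, the Taylor polynomial of $g$ of degree $n$ differs from $g$ by at most $A2^{-n}$. Take the least $n$ with $2^n>64A^2/(\sigma\rho)^2$. By the multidimensional Rouché theorem, this polynomial map has an isolated zero in each ball. Bézout's theorem allows at most $n^d$ isolated zeros, which proves (A).

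A first consequence is a crude moment bound. Let $Y(x)=A(x)+\ln^+(1/\sigma(x))$, and let $Y$ be its maximum over all zeros. The zeros lie in a ball of radius $CY$, so they are covered by $(CY^2)^{NL}$ balls of radius $\rho_0/(16Y)$ centred at zeros. Applying (A) with $\varepsilon=1$ and $d\le NL$ gives $\mathcal N\le(CY)^{3NL}$.

By (10) and (13), $\mathbb P(Y(0)>s)\le CNe^{-s/C}$. Bounding the maximum over zeros by the sum, and using (12) and the Cauchy–Schwarz inequality, we obtain

$$
\mathbb E\,\mathcal N^p\le e^{C_pN\ln N}\qquad\text{for every }p\ge1.\tag{14}
$$

Next we replace the count by a smooth integral. Let $\alpha\in(0,1/20)$ be a constant to be fixed below, and put $\varepsilon=N^{-\alpha}$. Call a point $x$ *good* if

- $A(x)\le N^\alpha$ and $\sigma(x)\ge e^{-N^2}$;
- $M(x)$ has at most $C\varepsilon N$ eigenvalues in $[-\varepsilon,\varepsilon]$;
- $\ell_\varepsilon(M(x))\le\Phi_N(\tau(x))+C\varepsilon$.

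For large $N$, the origin fails to be good with probability at most $\exp(-N^{1+\alpha})$. For the first condition this follows from (13) and (10).

For the other two, condition on $\tau(0)$. Bound the indicator of $[-\varepsilon,\varepsilon]$ by a $1/\varepsilon$-Lipschitz function supported in $[-2\varepsilon,2\varepsilon]$. Both normalised statistics are then $C/(\varepsilon\sqrt N)$-Lipschitz functions of the matrix. Their means are within $C/(\varepsilon N)$ of the means for $M_\tau$, which are controlled by (10). By Gaussian concentration, a deviation of size $\varepsilon$ has probability at most $2e^{-N^2\varepsilon^4/C}$.

By (12), (14) and the Cauchy–Schwarz inequality, the event that some zero is not good makes a superexponentially small contribution to $\mathbb E\mathcal N^k$. So suppose that all zeros are good.

Let $\gamma_\eta$ be the centred Gaussian density on $\mathbb R^{NL}$ with covariance $(\eta/N)I$, and take $\eta=N^{-8\alpha}$. Attach to each zero $x$ the ellipsoid

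$$
E_x=\big\{x+w:\ \big|\max(|M(x)|,\varepsilon)\,w\big|\le\sqrt{L\eta}\big\}.
$$

Its volume is $(2\pi e\eta/N)^{NL/2}e^{-N\ell_\varepsilon(M(x))+o(N)}$. On $E_x$ we have $|w|\le CN^{-3\alpha}$. Hence $|F|\le\sqrt{L\eta}\,(1+O(N^{-\alpha}))$ there, and $\tau$ varies by $O(N^{-2\alpha})$. By (11) and the third goodness condition, the integral of $\gamma_\eta(F)e^{N\Phi_N(\tau)}$ over $E_x$ is at least $e^{-o(N)}$.

The ellipsoids are much smaller than the radius $\rho=\rho_0N^{-2\alpha}/4$ in (A). So no point lies in more than $(CN^2)^{C\varepsilon N}=e^{o(N)}$ of them. Consequently

$$
\mathcal N\le e^{o(N)}\,\pi(\mathbb R^{NL}),\qquad \pi(dx)=\mathbf 1_{|x|\le CN^\alpha}\,\gamma_\eta(F(x))\,e^{N\Phi_N(\tau(x))}\,dx,\tag{15}
$$

where the $o(N)$ is deterministic.

We now come to replica symmetry, which has a purely combinatorial origin. Fix a $k\times j$ matrix $O$ whose columns are orthonormal and orthogonal to $(1,\dots,1)$. The relative coordinates of $k$ points $x^1,\dots,x^k$ are $y^p=\sum_aO_{ap}x^a$, for $p=1,\dots,j$. Let $\mathcal G(y)=(y_i^p\cdot y_l^q)$ be their $jL\times jL$ Gram matrix.

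Call $y$ *regular with matrix $Q$* if $\mathcal G(y)=Q\otimes I_j$. At each site the $k$ points then form a regular simplex, with $|x_i^a-x_i^{a'}|^2/2=r_i$.

**(B)** *There is a constant $A_0=A_0(k,L)\ge1$ with the following property. Let $R\ge1$ and $0<\delta<1$, and sample $k$ points independently from any probability measure on the ball of radius $R$ in $\mathbb R^{NL}$. Then, with probability at least $\exp(-(2R/\delta)^{A_0})$, there is $Q\ge0$ such that $\|\mathcal G(y)-Q\otimes I_j\|\le\delta$.*

The proof uses Ramsey's theorem, which has also been used to extract tuples with equal overlaps in work on algorithmic barriers [13]. Write $[x,x']$ for the $L\times L$ matrix $(x_i\cdot x'_l)$. Put $\delta_1=\delta^2/(CR^2)$ with $C$ large, and $n=k+\lceil R^2/\delta_1\rceil$.

Sample a long sequence of points. Colour each pair $a<a'$ by the matrices $[x^a,x^a]$ and $[x^a,x^{a'}]$, rounded to precision $\delta_1$. This uses $n_0\le(CR^2/\delta_1)^{2L^2}$ colours. Any sequence of length $n_1=n_0^{\,n_0(3n+1)}$ contains $3n+1$ points whose pairs all have the same colour. Dropping the last one leaves $3n$ points with

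$$
[x^a,x^a]=P_0+O(\delta_1),\qquad [x^a,x^{a'}]=P_1+O(\delta_1)\quad(a<a'),
$$

for some matrices $P_0$ and $P_1$.

Let $x',x'',x'''$ be the averages of the first, middle and last $n$ of these points. Then $|x'-x'''|^2=O(\delta_1+R^2/n)=O(\delta_1)$, and

$$
P_1-P_1^T=[x'-x''',x'']+O(\delta_1)=O(R\sqrt{\delta_1}).
$$

Any $k$ of the points therefore satisfy $[y^p,y^q]=\delta_{pq}(P_0-P_1)+O(R\sqrt{\delta_1})$. So they have the required property, with $Q=[y^1,y^1]$. Since some $k$-subset of the sample always has this property, a union bound shows that its probability is at least $n_1^{-k}$. This proves (B).

Fix $\alpha=1/(50A_0)$ and $\delta=N^{-20\alpha}$, and apply (B) to the normalised random measure $\pi$. The loss is only $e^{o(N)}$. By (15), when all zeros are good,

$$
\mathcal N^k\le e^{o(N)}\pi^{\otimes k}(y\in\mathcal T).
$$

Here $\mathcal T$ is the set of $y$ with $|y|\le CN^\alpha$ whose Gram matrix is within $\delta$ of some $Q\otimes I_j$ with $Q\ge0$.

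What remains is a Gaussian computation, and it serves for both bounds. Let $\Theta\ge0$ be a function of the $k$ Hessians. By stationarity we can integrate out the centre of mass. For any set $\mathcal U$ of relative coordinates,

$$
\int_{y\in\mathcal U}\prod_adx^a\ \mathbb E\Big[\Theta\prod_a\gamma_\eta(F(x^a))\Big]=(\det K)^{-N}\int_{\mathcal U}dy\ \mathbb E\Big[\Theta\prod_p\gamma_\eta(Ky^p+W^p)\Big].\tag{16}
$$

On the right side, $x^a=\sum_pO_{ap}y^p$ and $W^p=\sum_aO_{ap}\nabla v(x^a)$. For our choices of $\Theta$ the integrand depends only on $\mathcal G(y)$. The Wishart formula then replaces $dy$ by

$$
(2\pi e/N)^{jLN/2}\,e^{O(\ln N)}\,(\det\mathcal G)^{(N-jL-1)/2}\,d\mathcal G .\tag{17}
$$

Let $\Gamma(y)/N$ be the covariance matrix of $(W,\tau(x^1),\dots,\tau(x^k))$. By the spectral representation, the variables $\sqrt N\,\xi\cdot\nabla v(x)$ with $|\xi|=1$, and $\sqrt N\,\tau_i(x)$, are bounded and Lipschitz in $x$ in mean square, uniformly in $N$. Hence

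$$
\|\Gamma(y)\|\le C,\qquad\|\Gamma(y)-\Gamma(y')\|\le C|y-y'| .
$$

Different sites are independent, so consider one site and drop its index. With $\xi=x-x'$ and $r=|\xi|^2/2$, differentiating (3) gives

$$
\begin{aligned}
N\operatorname{Cov}(\nabla v(x),\nabla v(x'))&=-f'(r)I-f''(r)\,\xi\xi^T,\\
N\operatorname{Cov}(\tau(x),\nabla v(x'))&=-f''(r)\,\xi+O(1/N),\\
N\operatorname{Cov}(\tau(x),\tau(x'))&=f''(r)+O(1/N).
\end{aligned}
$$

The errors are uniform in $r$, because $r^nf^{(n')}(r)$ is bounded for $0\le n\le n'$. For regular $y$ we obtain $\Gamma(y)=\Gamma^0(y)+O(1/N)$, where the blocks of $\Gamma^0$ are

$$
(W^p,W^q):\ rb\,\delta_{pq}I+c\,(y^py^{qT}+y^qy^{pT}),\qquad(\tau^a,W^p):\ c\,y^p,\qquad(\tau^a,\tau^{a'}):\ c+(1-c)\delta_{aa'}.\tag{18}
$$

This covariance can be realised as $W=uy+W_0$ and $\tau^a=u+\tau_0^a$, with independent summands. The scalar $u$ has variance $c/N$, and each $\tau_0^a$ has variance $(1-c)/N$. The covariance of $\sqrt N\,W_0$ has:

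- eigenvalue $rb$ on the $j(N-j)$ directions transverse to the span of the $y^p$;
- eigenvalues $r(b\pm c)$ on the remaining $j^2$ directions, with $y$ itself an eigenvector for $r(b+c)$.

At site $i$, the vector $(Ky)_i$ is the sum of $\kappa_iy_i$ and a transverse vector of squared length $jr_i(h_i-\kappa_i^2)$.

Now add independent noise of variance $\eta/N$ to each component of $W$, and of variance $\eta'/N$ to each $\tau_i^a$. The resulting Gaussian density $p^0$, at the point $(-Ky,\lambda^1,\dots,\lambda^k)$, satisfies

$$
\begin{aligned}
-\frac{\ln p^0}N=\sum_i\Big\{&\frac j2\ln\frac{2\pi r_iB_i}N+\frac{j(h_i-\kappa_i^2)}{2B_i}\\
&+\min_{u_i}\Big[\frac{u_i^2}{2c_i}+\frac{j(\kappa_i+u_i)^2}{2(B_i+c_i)}+\sum_a\frac{(\lambda_i^a-u_i)^2}{2(1-c_i+\eta')}\Big]\Big\}+o(1).
\end{aligned}\tag{19}
$$

This holds uniformly in $Q$ when $1/N\le\eta'=\eta\le1$. It also holds when $\eta'=0$ and $\eta,Q$ are fixed. In both cases, the boundedly many non-transverse eigenvalues contribute only $O(\ln N)$ to $\ln p^0$.

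For the upper bound in (6), take $\Theta=\exp(N\sum_a\Phi_N(\tau(x^a)))$, $\mathcal U=\mathcal T$ and $\eta=N^{-8\alpha}$. By (11) and Jensen's inequality, we may add noise of variance $\eta/N$ to the $\tau$'s at a cost $e^{o(N)}$. The expectation in (16) is then at most

$$
e^{o(N)}\int p_y(-Ky,\lambda^1,\dots,\lambda^k)\,e^{N\sum_a\Phi_N(\lambda^a)}\prod_ad\lambda^a ,
$$

where $p_y$ is the centred Gaussian density with covariance $\Gamma_1/N$ and $\Gamma_1=\Gamma(y)+\eta$.

For $y\in\mathcal T$ put $Q'=Q+\delta I$, so that $\mathcal G(y)\le Q'\otimes I_j$. Write $y=U\mathcal G(y)^{1/2}$ with $U$ an isometry, and set $y'=U(Q'\otimes I_j)^{1/2}$. Then $y'$ is regular with matrix $Q'$, and $|y-y'|\le C\sqrt\delta$.

Let $\delta_2=C\sqrt\delta$ with $C$ large. Put $\eta_1=\eta+2\delta_2$ and $\Gamma_2=\Gamma^0(y')+\eta_1$. Then $\Gamma_1+\delta_2\le\Gamma_2\le\Gamma_1+3\delta_2$, and hence

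$$
\frac{\det\Gamma_2}{\det\Gamma_1}\le\Big(1+\frac{3\delta_2}\eta\Big)^{CN}=e^{o(N)},\qquad \xi'\cdot\Gamma_2^{-1}\xi'\le\xi\cdot\Gamma_1^{-1}\xi+\frac{|\xi-\xi'|^2}{\delta_2}
$$

for all vectors $\xi,\xi'$. So $p_y$ is at most $e^{o(N)}$ times the density (19) for $y'$, with both noise parameters equal to $\eta_1$.

In (17) we bound $\det\mathcal G$ by $(\det Q')^j$. The resulting exponent is the average over $a$ of $\mathcal R(\eta_1,Q',u,\lambda^a)$, with two modifications: $\Phi$ is replaced by $\Phi_N$, and $1-c_i$ by $1-c_i+\eta_1$. The proof of (9) survives both modifications, with different constants. Thus the $\lambda^a$ may be confined to a fixed compact set.

Removing $\eta_1$ from $1-c_i+\eta_1$ changes the supremum by $O(\eta_1^{1/3})$. This follows from (11) and the identity

$$
\frac{(\lambda-u)^2}{1-c+\eta_1}=\min_{\lambda'}\Big[\frac{(\lambda'-u)^2}{1-c}+\frac{(\lambda-\lambda')^2}{\eta_1}\Big].
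$$

Replacing $\Phi_N$ by $\Phi$ changes it by $o(1)$. The range of $\mathcal G$ has polynomial volume, so

$$
\limsup_{N\to\infty}N^{-1}\ln\mathbb E\mathcal N^k\le\sup\mathcal R .
$$

For the lower bound, fix $\eta$, $Q$ and $\lambda$. Constants may now depend on them. The number $\mathcal N(w)$ of solutions of $F=w$ has the same law for every $w$. Jensen's inequality and the area formula give

$$
\mathbb E\mathcal N^k\ge\mathbb E\Big(\int\gamma_\eta(w)\mathcal N(w)\,dw\Big)^k=\mathbb E\Big(\int\gamma_\eta(F(x))\,|\det M(x)|\,dx\Big)^k .
$$

Apply (16) with $\Theta=\prod_a|\det M(x^a)|$, keeping only those $y$ with $\|\mathcal G(y)-Q\otimes I_j\|\le1/N$. Let $\hat W$ be $W$ plus the noise of variance $\eta/N$. The expectation in (16) equals

$$
p_{\hat W}(-Ky)\ \mathbb E[\Theta\mid\hat W=-Ky].
$$

Tilt the conditional Gaussian law by the exponential of a linear function of the $\tau$'s, chosen so that every $\tau(x^a)$ has mean $\lambda$. Call the new law $\mathbb P'$, and let $\mathcal E$ be its relative entropy with respect to the conditional law. Up to a polynomial factor, $p_{\hat W}(-Ky)e^{-\mathcal E}$ is the joint density of $(\hat W,\tau)$ at $(-Ky,\lambda,\dots,\lambda)$.

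There is a regular $y'$ with matrix $Q$ within $O(N^{-1/2})$ of $y$. After the noise is added, $\Gamma^0(y')$ is bounded below by a positive constant. So this joint density is given by (19), with $\eta'=0$. By Jensen's inequality again,

$$
\ln\mathbb E[\Theta\mid\hat W=-Ky]\ge-\mathcal E+\sum_a\mathbb E'\ln|\det M(x^a)| .
$$

Two observations evaluate the last term.

First, conditioning on the noisy vector $\hat W$ leaves at least the fraction $\eta/(\eta+\|\Gamma\|)$ of the covariance of $M(x^a)$, and tilting does not change covariances. Under $\mathbb P'$ the Hessian thus contains an independent fixed multiple of $\bigoplus_iG_i$. By (10),

$$
N^{-1}\mathbb E'\ln|\det M(x^a)|\ge\mathbb E'\ell_\varepsilon(M(x^a))-C\varepsilon .
$$

Second, under $\mathbb P'$ the matrix $M(x^a)$ can be coupled with $M_\lambda$ so that their mean squared Hilbert–Schmidt distance is $O(1)$. Indeed, the traceless parts of the blocks $\nabla^2v_i(x_i^a)$ have covariance operator at most $2/N$. Subtracting their regression on the $O(N)$ components of $\hat W$ therefore costs $O(1)$. Their new mean has squared norm at most $2/N$ times the quadratic form in the joint density, and that form is $O(N)$. The traces have mean $\lambda$ and variance $O(1/N)$, so they also contribute $O(1)$.

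Taking $\varepsilon=N^{-1/4}$, we get $\mathbb E'\ln|\det M(x^a)|\ge N\Phi_N(\lambda)-o(N)$. Together with (17) and (19), this gives

$$
\liminf_{N\to\infty}N^{-1}\ln\mathbb E\mathcal N^k\ge\mathcal R(\eta,Q,u,\lambda)
$$

for every $u$. The proof of (6) is complete.

Let us apply the formula to a periodic lattice with $K=\mu+t\Delta$, writing $\operatorname{tr}=L^{-1}\operatorname{Tr}$. The Larkin mass $\mu_c$ is the solution of $\operatorname{tr}K^{-2}=1$. The first-moment exponent found in [3,4] can be written as

$$
\Sigma(\mu)=\Lambda_1(\mu)=\frac L2\max_{s\ge0}\big[\operatorname{tr}\ln(1+sK^{-2})-s\big].\tag{20}
$$

It vanishes for $\mu\ge\mu_c$. It has a strictly negative derivative for $\mu<\mu_c$, and it is at least $(\mu_c-\mu)^2/C$ just below $\mu_c$. The higher moments behave differently.

*For every $k\ge2$, we have $\Lambda_k>k\Sigma$ for all $\mu\le\mu_c$. Moreover, $\Lambda_k>0$ on an interval extending above $\mu_c$, while $\Lambda_k=0$ for large $\mu$.*

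To show this, take $\zeta$ with $0<\mu+\zeta<\mu_c$. Choose $r$ so that $b(r)\operatorname{tr}(K+\zeta)^{-2}=1$, and set $Q=rb(r)(K+\zeta)^{-2}$. Then $r_i=r$ at every site. Let $\eta\downarrow0$, and use

$$
\frac{(\kappa+u)^2}{b+c}\le\frac{(\kappa+\zeta)^2}b+\frac{(u-\zeta)^2}c .
$$

This gives $S\ge-\ln\det(K+\zeta)-|u-\zeta\mathbf 1|^2/(2c)$. Now maximise over $u$ and $\lambda$, using the formula for $\Lambda_1$ at mass $\mu+j\zeta/k$. With $\mathcal D(\mu)=\ln\det(\mu+t\Delta)$, the result is

$$
\Lambda_k(\mu)\ge k\Sigma\Big(\mu+\frac{j\zeta}k\Big)+\Big[k\mathcal D\Big(\mu+\frac{j\zeta}k\Big)-\mathcal D(\mu)-j\mathcal D(\mu+\zeta)\Big]-\frac{Lj\zeta^2}{2k\,c(r)} .\tag{21}
$$

The square bracket equals $\frac{Lj\zeta^2}{2k}\operatorname{tr}K^{-2}+O(|\zeta|^3)$. For $\mu<\mu_c$, the right side of (21) is $k\Sigma(\mu)+j\Sigma'(\mu)\zeta+o(\zeta)$. This exceeds $k\Sigma(\mu)$ for small negative $\zeta$.

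At $\mu=\mu_c$ we have $c(r)=1+O(|\zeta|)$, so the last two terms cancel up to $O(|\zeta|^3)$. The first term is at least $\zeta^2/C$, and the right side is positive for small negative $\zeta$. By continuity, with $\mu+\zeta$ held fixed, it remains positive slightly above $\mu_c$.

For large $\mu$, note that $\mathcal H\to\infty$ at infinity. By Morse theory, $\mathcal N=1$ unless some zero has a Hessian that is not positive definite. By (12), that event has probability at most $e^{CN-N\mu^2/C}$, with $C$ independent of $\mu\ge1$. By (9), $\Lambda_{2k}$ is bounded uniformly in $\mu\ge1$. The Cauchy–Schwarz inequality then gives $\mathbb E\mathcal N^k\to1$ for large $\mu$.

We turn to the single particle, $L=1$ and $K=\mu$, for which the variational problem can be solved. Here $\mu_c=1$ and $\Sigma$ is given by (1). Also $\Phi(\lambda)=\varphi(\mu+\lambda)$, where $\varphi$ is the logarithmic potential of the semicircle law:

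$$
\varphi(s)=\tfrac14s^2-\tfrac12\quad(|s|\le2),\qquad\varphi\big(\pm(g+g^{-1})\big)=\tfrac12g^2-\ln g\quad(0<g\le1).
$$

Put $z=\mu+u$ and $\psi(z)=\max_s[\varphi(s)-(s-z)^2/(2(1-c))]$. The maximisation is concave, and it gives

$$
\psi(z)=\frac{z^2}{2(1+c)}-\frac12\quad(|z|\le1+c),\qquad\psi\big(\pm(g^{-1}+cg)\big)=\frac{cg^2}2-\ln g\quad(0<g\le1).
$$

Then $\max_\lambda\mathcal R=E(z)+jS_1(z)$, where

$$
E(z)=-\ln\mu-\frac{(z-\mu)^2}{2c}+\psi(z)\le\Sigma(\mu),\qquad S_1(z)=\frac12\ln\frac eB-\frac{z^2}{2(B+c)}+\psi(z).\tag{22}
$$

The supremum is to be taken over $z\in\mathbb R$, $r>0$ and $B>b(r)$.

We claim that $S_1\le0$ whenever $|z|\ge1+c$ or $B\ge1$. In the first case put $\beta=Bg^2$ and $\omega=cg^2\le\min(\beta,1)$. Then

$$
2S_1=\ln\frac e\beta+\omega-\frac{(1+\omega)^2}{\beta+\omega}.
$$

The $\omega$-derivative of this expression is a perfect square, so it suffices to take $\omega=\min(\beta,1)$. For $\beta\le1$ the value is $\frac12(\beta-\beta^{-1})-\ln\beta\le0$. For $\beta\ge1$ it is $2\frac{\beta-1}{\beta+1}-\ln\beta\le0$. If $B\ge1$ and $|z|\le1+c$, then $S_1$ is nondecreasing in $|z|$, so the first case applies. These regions therefore contribute at most $\Sigma$. On the other hand, $\Lambda_k\ge\Sigma$ because $\mathcal N^k\ge\mathcal N$.

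For $B<1$ and $|z|\le1+c$, the function $E+jS_1$ is a concave quadratic in $z$. Its vertex is at $z_*=\mu(1+c)/(1+w)$, and its value there is $T$, where

$$
w=\frac{j(1-B)c}{B+c},\qquad T=-\frac12-\ln\mu-\frac j2\ln B+\frac{\mu^2}2\,\frac{c-w}{c(1+w)} .\tag{23}
$$

If $\mu\ge1+w$, the maximum over the interval is at $z=1+c$ and is again at most $\Sigma$.

At fixed $B<1$, both $w$ and $T$ increase with $c$. For $T$ this can be seen from

$$
\frac{c-w}{c(1+w)}=1-\frac{j(1-B)(1+c)}{B+c+j(1-B)c}.
$$

So it is optimal to decrease $r$ until $b(r)=B$, which is the limit $\eta\downarrow0$. From now on we evaluate $w$ and $T$ at $B=b(r)$ and $c=c(r)$. We have obtained the extension of (1) to all moments:

$$
\boxed{\ \Lambda_k(\mu)=\max\Big\{\Sigma(\mu),\ \sup_{r>0:\ \mu\le1+w(r)}T(r,\mu)\Big\}.\ }\tag{24}
$$

For $\mu\le1$ the constraint on $r$ is automatic. The mean sees only $f''(0)$, but the higher moments depend on the shape of $f$.

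As a check, take $\mu<1$ and choose $r$ with $b(r)=\mu^2$. Then

$$
T=k\Sigma+\frac{k(k-1)(1-\mu^2)^2c}{2\,[\mu^2+c+(k-1)(1-\mu^2)c]}.
$$

The formal derivative of this expression at $k=0$ is the typical complexity predicted in [8] for the gradient case. We do not prove that continuation.

Formula (24) yields a sequence of transitions. Let $\theta=\sup_rc(r)\ln(1/b(r))$, so that $0<\theta\le1/e$.

*There are numbers $1=\mu_1<\mu_2<\mu_3<\cdots$ such that $\Lambda_k(\mu)>0$ exactly when $\mu<\mu_k$. They satisfy*

$$
\mu_k\le1+\sqrt{1+(k-1)\theta},\qquad\lim_{k\to\infty}\frac{\mu_k}{\sqrt k}=\sqrt\theta .\tag{25}
$$

*For $k\ge2$, the ratio $\Lambda_k(\mu)/(\mu_k-\mu)$ stays between positive constants as $\mu\uparrow\mu_k$.*

To prove this, let $k\ge2$, and call $r$ admissible if $\mu\le1+w(r)$. For admissible $r$, using $c\le1$,

$$
\mu\,\partial_\mu T=-1+\mu^2\frac{1-w/c}{1+w}\le-\min(1,w^2).\tag{26}
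$$

The admissible set shrinks as $\mu$ grows. So the set where $\Lambda_k>0$ is an interval, and its right endpoint $\mu_k$ exceeds $1$ by (21).

If $\mu\ge2$ and $T>0$ at an admissible $r$, then $w\ge\mu-1$ gives

$$
j\,c\ln\frac1b>\mu^2\,\frac{w-1}{w+1}\ge\mu(\mu-2).
$$

This is the bound in (25). Conversely, fix $r$ and take $\mu^2=j\theta'$ with $0<\theta'<c\ln(1/b)$. Then $r$ is admissible for large $j$, and $T/j\to\frac12[\ln(1/b)-\theta'/c]>0$. This proves the limit in (25).

Now let $\mu\uparrow\mu_k$. The admissible $r$ with $T>0$ stay in a compact subset of $(0,\infty)$. Indeed, $w\to0$ as $r\to0$, while $T\le C+\frac j2\ln(1/b)-1/(Cb)\to-\infty$ as $r\to\infty$.

At $\mu=\mu_k$ no admissible $r$ has $T>0$. If $\mu_k<1+w$, positivity would persist beyond $\mu_k$. If $\mu_k=1+w$, then $T\le\Sigma=0$. Hence $\Lambda_k(\mu_k)=0$, and by compactness some $r_*$ admissible at $\mu_k$ has $T(r_*,\mu_k)=0$.

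Applying (26) at $r_*$ gives the linear lower bound on $\Lambda_k$. For the upper bound, note that $\partial_\mu T$ is bounded on the compact set and that $T\le0$ at $\mu=\min(\mu_k,1+w)$.

It remains to compare successive thresholds. For $\mu>1$ and $|z|\le1+c$,

$$
E(z)\le E(1+c)=\mu-1-\ln\mu-\frac{(\mu-1)^2}{2c}<0 .
$$

At $(r_*,z_*,\mu_k)$ we have $E+jS_1=0$, so $S_1>0$. Thus $\Lambda_{k+1}(\mu_k)\ge E+kS_1>0$, and $\mu_{k+1}>\mu_k$.

Large $k$ also determines the far upper tail of $\mathcal N$. Fix $\mu$. The values of $r$ with $b\ge\frac12$ contribute $O(k)$ to (24). For $b<\frac12$ and large $k$, the last term of $T$ in (23) is negative and of order $k/(b+kc)$. In both of our examples $b$ is of order $1/r$ at large $r$. So the supremum is attained, up to $O(k)$, at the admissible point where $c(r)=1/k$, and

$$
\frac{\Lambda_k}k=\frac12\ln\ln k+O(1)\quad\text{for }f=e^{-r},\qquad\frac{\Lambda_k}k=\frac{\ln k}{2\gamma+4}+O(1)\quad\text{for }f\propto(1+r)^{-\gamma}.
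$$

Let $I(s)$ denote either the upper or the lower limit of $-N^{-1}\ln\mathbb P(\mathcal N\ge e^{Ns})$. Markov's inequality gives $I(s)\ge k$ if $\Lambda_k/k\le s-1$. The Paley–Zygmund inequality gives $I(s)\le\Lambda_{2k}$ if $\Lambda_k/k>s$. Hence, as $s\to\infty$, the two examples satisfy respectively

$$
\ln\ln I(s)=2s+O(1),\qquad\ln I(s)=(2\gamma+4)s+O(\ln s).
$$

The transition at $\mu_c$ found in [1] is thus the first of an infinite sequence. For $\mu_c<\mu<\mu_2$ the mean number of stationary points is subexponential, yet its variance is exponentially large. The variance comes from rare samples containing exponentially many stationary points at a common mutual distance. Our proof uses integer $k$ and a lattice held fixed as $N\to\infty$. It does not give non-integer moments or the exact large deviation rate function.
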